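\documentclass[twocolumn,english,prb]{revtex4-1}
\usepackage{hyperref}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tm}{t_{\max}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Complete freezing of the two-dimensional Coulomb glass of pinned vortices.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The replica mean field theory of strongly pinned vortices with repulsion $U_0\ln(1/r)$ is analyzed for an arbitrary Parisi order parameter. We show that replica symmetry breaking is continuous at all temperatures below the glass transition $T_c=U_0/12$, and that there is a second transition at exactly $T_*=U_0/16$. On approaching it, the zero-field-cooled screening length diverges as $\ln l_0\simeq T_*/4(T-T_*)$. For $T\le T_*$ the glass is completely frozen: its entropy is zero, it does not screen, its superfluid stiffness equals $U_0/2\pi$, and the gap in the distribution of pinning energies is hard. No stable solution with finitely many steps of replica symmetry breaking can describe this phase.
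\end{abstract}

\maketitle

\textit{1. Introduction.}
Strongly disordered superconducting films keep a measurable superfluid stiffness in magnetic fields that fill them with vortices~\cite{Misra,Sacepe,Perconte}. The vortices form no lattice. They are pinned individually and repel each other logarithmically, which makes them a two-dimensional version of the Coulomb glass~\cite{ES,TN}. In this Letter we ask whether such a glass can stop screening altogether at a nonzero temperature, as a true stiffness requires.

The replica theory of the Coulomb glass was developed for the $1/r$ interaction~\cite{MI,PD,MP}. In three dimensions it gives continuous replica symmetry breaking (RSB) and a screening length that diverges only as $T\to0$~\cite{MP}. Poboiko and Feigel'man~\cite{PF} constructed the theory for vortices, found a glass transition at $T_c=U_0/12$, and treated the glass in the one-step (1-RSB) approximation. At low temperature they obtained a screening length about 260 times that of the liquid, and a density of weakly pinned vortices about $10^{-5}$ of the bare one. As they pointed out, this solution is unstable and its entropy at $T=0$ is negative. Since its screening length is finite, its stiffness is also, strictly speaking, zero. They left the continuous scheme open and expected it to give very small corrections. To our knowledge no stable solution has been given since.

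We show that the full Parisi scheme changes the phase diagram. At $T_*=3T_c/4$ the hierarchy of states becomes infinitely deep, and below $T_*$ the screening, the density of weakly pinned vortices and the entropy all vanish exactly. We make the same assumptions as Ref.~\cite{PF}: replicas, a homogeneous saddle point, and strong disorder. The resulting variational problem is treated without further approximation. One step, the exclusion of gaps in the hierarchy, builds on the method of Lopatto~\cite{Lopatto} for the Sherrington--Kirkpatrick (SK) model (see also~\cite{Chen}), whose key inequality has to be strengthened here.

\textit{2. The model and mean field theory.}
Vortices occupy the sites of a lattice of spacing $a$, with $n_{\boldsymbol r}=0,1$ and mean filling $K$. With $\delta n=n-K$,
\begin{equation}
H=\frac12\sum_{\boldsymbol r,\boldsymbol r'}\delta n_{\boldsymbol r}J_{\boldsymbol r\boldsymbol r'}\delta n_{\boldsymbol r'}+\sum_{\boldsymbol r}(u_{\boldsymbol r}-\mu)\delta n_{\boldsymbol r}.
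\end{equation}
Here $J_{\boldsymbol r\boldsymbol r'}=U_0\ln(L/|\boldsymbol r-\boldsymbol r'|)$, and the $u_{\boldsymbol r}$ are independent Gaussian energies of width $W\gg U_0$. Their density at the chemical potential is $\nu_0$. The action for the $n\times n$ replica matrices $\mathcal G$ and $\mathcal Q$ is~\cite{PF}
\begin{equation}
nS=\tfrac12\Tr\mathcal G\mathcal Q+\tfrac12\Tr\ln(1+\beta J\mathcal Q)+\beta n\sum_{\boldsymbol r}F_{\rm v}[\mathcal G].
\label{eq:action}
\end{equation}
The last term is the free energy of one site with replica couplings $\beta^2W^2+\mathcal G_{ab}$. We measure energies in units of $U_0/2$, except in formulas where $U_0$ is written out.

Let $\mathcal G$ be an arbitrary Parisi matrix. We label the levels of its hierarchy by the variance $t\ge0$ of the local potential accumulated down to that level. If $x(t)$ is the Parisi parameter, the order parameter is the nondecreasing, right-continuous function
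\begin{equation}
b(t)=\beta x(t),\qquad 0<b\le\beta .
\label{eq:class}
\end{equation}
Each level has its own screening length,
\begin{equation}
l(t)=\frac{l_1}{\sqrt{\chi(t)}},\qquad \chi(t)=\exp\Big(-\int_0^tb\,ds\Big),
\label{eq:chi}
\end{equation}
where $l_1=a(2\pi\nu_0U_0)^{-1/2}$ is that of the liquid. The hierarchy ends at the level $\tm\le\infty$ where $b$ reaches $\beta$. The zero-field-cooled (ZFC) screening length is $l_0=l(\tm)$.

The local free energy $\phi(t,u)$ solves the Parisi equation
\begin{equation}
\dot\phi+\tfrac12\phi''+\tfrac12b\,(\phi'^2-\tfrac14)=0,
\label{eq:pde}
\end{equation}
where dots and primes denote $\partial_t$ and $\partial_u$. For constant $b=\gamma$ it has the stationary solution $\phi_\gamma=\gamma^{-1}\ln2\cosh(\gamma u/2)$, and the boundary condition is $\phi=\phi_\beta$ for $t\ge\tm$. The case $\tm=\infty$ is defined as a limit (Supplementary 2.1). To leading order in $U_0/W$ the free energy per site is $F=F_0-\nu_0\cE[b]$, where
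\begin{equation}
\cE[b]=\int\Big(\phi(0,u)-\frac{|u|}2\Big)du-\frac12\int_0^\infty\chi\,dt
\label{eq:E}
\end{equation}
and $F_0$ depends on neither $T$ nor $b$ (Supplementary 1). As usual in Parisi theory, $F$ is to be maximized. By a \emph{solution} we mean any minimizer of $\cE$ in the class \eqref{eq:class}.

The filling has dropped out of $\cE$. So has the temperature, which enters only through the constraint $b\le\beta$. As a check, a constant $b$ gives $\cE=\pi^2/6b^2-1/2b$. This is minimal at $x=(\pi^2/9)T/T_c$, the analytic 1-RSB estimate of Ref.~\cite{PF}.

\textit{3. High-temperature phase and glass transition.}
Write $m=\phi'$ and $c=\phi''$. The distribution of local pinning energies at level $t$, counted from the chemical potential, is $\nu_0P(t,u)$, where~\cite{SD}
\begin{equation}
\dot P=\tfrac12P''-b\,(mP)',\qquad P(0,u)=1 .
\label{eq:P}
\end{equation}
Define $I_0=\int P(\frac14-m^2)du$ and $I_j=\int Pc^j du$ for $j\ge1$. Equations \eqref{eq:pde} and \eqref{eq:P} give
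\begin{equation}
\dot I_0=-I_2,\quad \dot I_1=-bI_2,\quad \dot I_2=\int Pc'^2du-2bI_3 .
\label{eq:moments}
\end{equation}
The first variation of the functional is
\begin{equation}
\delta\cE=-\frac12\int_0^\infty h\,\delta b\,dt,\qquad h=I_0-\int_t^\infty\chi\,ds .
\label{eq:variation}
\end{equation}

Let $\Sigma$ be the set of points where $b$ grows, including $t=0$. In Supplementary 3 we show that a solution exists, and that for every solution $\Sigma$ is unbounded unless $b$ reaches $\beta$. We also show that at every point of $\Sigma$
\begin{equation}
h=0,\qquad I_1=\chi,\qquad I_2\le\chi .
\label{eq:conditions}
\end{equation}
The last condition is replicon stability.

The structure of $\Sigma$ follows from an inequality proved in Supplementary 2.3. On any interval where $b$ is constant,
\begin{equation}
\frac{d^2}{dt^2}\ln I_2>0 .
\label{eq:convex}
\end{equation}
Suppose that $b$ is constant between two points of $\Sigma$. There $\ln\chi$ is linear, so $I_2/\chi$ is strictly convex. It is at most 1 at both ends, hence less than 1 inside. Then $\dot h=\chi-I_2>0$, and $h$ cannot vanish at both ends. Thus $\Sigma$ is the whole interval from $0$ to $\tm$. The same argument shows that every stationary point with finitely many RSB steps violates replicon stability at one of its levels.

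If $\tm>0$, then $h$ vanishes on $[0,\tm)$, and all levels are marginal:
\begin{equation}
I_1=I_2=\chi,\qquad b(t)=\frac{\int Pc'^2du}{2I_3-\chi}.
\label{eq:marginal}
\end{equation}
The second formula follows from $\dot I_2=-b\chi$. Its denominator is positive because $I_3\ge I_2^2/I_1=\chi$. Hence $b$ is continuous and strictly increasing on $[0,\tm)$.

Finally, the local susceptibility obeys (Supplementary 2.1)
\begin{equation}
b(t)\,(\tfrac14-m^2)\le c\le b_\infty(\tfrac14-m^2),
\label{eq:cbounds}
\end{equation}
where $b_\infty=\sup b\le\beta$. Therefore $I_2(0)=\int c\,dm\le\beta/6$, with equality only for the replica-symmetric function $b\equiv\beta$. So $\tm=0$ requires $\beta\le6$ by \eqref{eq:conditions}, while $\tm>0$ requires $\beta>6$ by \eqref{eq:marginal}. This recovers $T_c=U_0/12$ and excludes a discontinuous transition above it. For the replica-symmetric profile at $T_c$, Eq.~\eqref{eq:marginal} gives $x=6/7$, which is the ratio of cubic couplings found in Ref.~\cite{PF}.

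\textit{4. Low-temperature phase with continuous replica symmetry breaking.}
Introduce the odd functions
\begin{equation}
z=-\frac{c'}{2c},\qquad v=bm-\frac{P'}{P}.
\label{eq:zv}
\end{equation}
For $u>0$ one has $z\ge bm$ and $v\ge0$, and $v$ is not identically zero (Supplementary 2.2). The identity $\int(Pcm)'du=0$ then gives
\begin{equation}
I_2=\int Pcm\,(v+2z-bm)\,du>b\int Pcm^2du .
\end{equation}
Also $I_2\ge b\int Pc(\frac14-m^2)du$ by \eqref{eq:cbounds}. Adding the two inequalities, we find that for any order parameter
\begin{equation}
I_2>\tfrac18\,b\,I_1 .
\label{eq:key}
\end{equation}
Together with \eqref{eq:conditions} this means $b<8$ on $\Sigma$, that is,
\begin{equation}
x(t)<T/T_*,\qquad T_*=U_0/16 .
\label{eq:bound}
\end{equation}
A hierarchy of finite depth must reach $x=1$, so it exists only for $T>T_*$. Conversely, we show in Supplementary 4 that $\tm=\infty$ forces $b_\infty=8$, which requires $T\le T_*$. The phase diagram is therefore as follows.
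\begin{enumerate}
\item For $T\ge T_c$ the solution is replica symmetric and $l_0=l_1$.
\item For $T_*<T<T_c$, RSB is continuous and $l_1<l_0<\infty$.
\item For $T\le T_*$, RSB is continuous, the hierarchy never ends, and $l_0=\infty$.
\end{enumerate}

In the third phase every solution obeys $b<8$, and so is also admissible at $T_*$. Since $\cE$ contains no temperature, the set of solutions $b(t)$ is the same for all $T\le T_*$. The free energy is then constant and the entropy vanishes:
\begin{equation}
F(T)=F(T_*),\qquad -\partial F/\partial T=0\qquad(T\le T_*).
\label{eq:frozen}
\end{equation}
The glass freezes completely, as the random energy model does~\cite{Derrida}. The entropy is never negative, because raising $T$ only shrinks the class \eqref{eq:class}.

Deep in the hierarchy the solution is universal (Supplementary 4). As $l\to\infty$, with $l\le l_0$,
\begin{equation}
x=\frac{T}{T_*}\left[1-\frac{1+o(1)}{4\ln(l/l_1)}\right].
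\label{eq:tail}
\end{equation}
This holds uniformly in $T<T_c$, and $l_0\to\infty$ as $T$ decreases to $T_*$. Setting $x=1$ at $l=l_0$ gives
\begin{equation}
\ln\frac{l_0}{l_1}\simeq\frac{T_*}{4(T-T_*)},\qquad T\to T_*+0 .
\label{eq:l0}
\end{equation}
The transition is of infinite order:
\begin{equation}
0\le\frac{F(T_*)-F(T)}{\nu_0U_0^2}\le\exp\left[-\frac{(1-o(1))\,T_*}{2(T-T_*)}\right].
\label{eq:order}
\end{equation}

\textit{5. Physical properties of the low-temperature phase.}
The ZFC interaction of two probe vortices is $U(k)=2\pi U_0/(k^2+l_0^{-2})$, and the stiffness is $\rho_s=\lim_{k\to0}k^2U(k)/4\pi^2$~\cite{PF}. Hence
\begin{equation}
\rho_s=\begin{cases}0,&T>T_*,\\ U_0/2\pi,&T\le T_* .\end{cases}
\end{equation}
The jump $\rho_s/T_*=8/\pi$ is four times the Nelson--Kosterlitz value~\cite{NK} and does not depend on $W$ or $K$. The field-cooled response remains screened at the length $l_1$.

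Next consider the pinning energies at a deep level, $\Lambda=\ln(l/l_1)\to\infty$. At fixed $u$ we find (Supplementary 4)
\begin{equation}
P\simeq\frac2\pi\Big(\frac{l_1}{l}\Big)^2\cosh\frac{8u}{U_0}.
\label{eq:center}
\end{equation}
Up to a constant factor, this is also an upper bound for all $u$. On the scale $U_0\sqrt\Lambda$ around the edge of the gap, in the sense of weak convergence,
\begin{equation}
P\simeq\frac12\operatorname{erfc}\frac{\Lambda-2|u|/U_0}{\sqrt{\Lambda/2}} .
\label{eq:edge}
\end{equation}
The half-width of the gap, $(U_0/2)\ln(l/l_1)$, is the energy that a vortex stores between the scales $l_1$ and $l$. A pure state corresponds to $l=l_0$. Its gap therefore widens as $U_0T_*/8(T-T_*)$ above $T_*$. For $T\le T_*$ the density of states vanishes at every finite energy.

The number 16 has a simple meaning. Level $t$ of the propagator contributes $(r/l)K_1(r/l)\,dt$ to the covariance of the frozen potential (Supplementary 1). By \eqref{eq:chi} and \eqref{eq:tail}, $t\simeq(U_0^2/16)\ln(l/l_1)$. Thus for $T\le T_*$ and $r\to\infty$
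\begin{equation}
\overline{[u_{\rm eff}(\boldsymbol r)-u_{\rm eff}(0)]^2}\simeq\frac{U_0^2}{8}\ln\frac r{l_1}.
\label{eq:variance}
\end{equation}
In a region of size $r$, the deepest minimum of such a Gaussian potential is $-(U_0/2)\ln r$ to leading order~\cite{CLD}. This exactly compensates the self-energy of a vortex. The frozen glass thus tunes its own disorder to the threshold for creating free vortices, known from the XY model with random phase shifts~\cite{NSKL}.

\textit{6. Conclusions.}
The mean field glass of pinned vortices has two phases. The large screening length and the small residual density of states of the 1-RSB approximation are traces of the lower one, where they are exactly infinite and exactly zero. Since $\cE$ does not contain $K$, no choice of filling can stabilize the 1-RSB solution at leading order in $U_0/W$.

We have not found $b(t)$ in closed form, nor shown that it is unique. All the results above hold for every solution.

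These are results about the saddle point, and no small parameter controls the fluctuations around it~\cite{PF}. In a real film the hierarchy is cut off by the Pearl length or the sample size, and large dipolar excitations are expected to destroy the equilibrium stiffness~\cite{Tang}. We therefore expect $T_*$ to appear in experiment as a crossover in the ZFC response. The lattice model also omits displacements of vortices within their wells, to which the measured field dependence of the stiffness is attributed~\cite{Perconte}.

\onecolumngrid

\section{Reduction of the action}

When all screening lengths are much larger than $a$, the second term of \eqref{eq:action} equals $\frac\beta2\tr[\mathcal Q-\mathcal Q\ln(2\beta\mathcal Q)]$ per site. The constant under the logarithm depends on the cutoff and affects only $F_0$. Stationarity in $\mathcal Q$ gives $\mathcal G=\beta\ln(2\beta\mathcal Q)$. The first two terms of \eqref{eq:action} then add up to $\frac\beta2\tr\mathcal Q$.

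Let the off-diagonal entries of $\mathcal G$ be $\beta^2(\Gamma+t)$, and let its row sum be $\beta\ln2\Pi$. An initial stretch with $x=0$ can be absorbed into $\Gamma$. The entries and eigenvalues of a Parisi matrix are related by $d(\text{eigenvalue})=-x\,d(\text{entry})$~\cite{MPV}. Hence the eigenvalues of $\mathcal G$ are $\beta\ln2\Pi-\beta\int_0^tb$, and those of $\mathcal Q$ are $T\Pi\chi(t)$.

The off-diagonal entries of $\mathcal Q$ start at $\Pi\Gamma$ and grow by $\Pi\chi\,dt$. The diagonal entry exceeds the largest of them by the last eigenvalue, $T\Pi\chi(\tm)=\Pi\int_{\tm}^\infty\chi\,dt$. So $\mathcal Q_{aa}=\Pi(\Gamma+\int_0^\infty\chi\,dt)$.

In $F_{\rm v}$ write $\delta n=\pm\frac12+(\frac12-K)$ and apply the standard Parisi recursion~\cite{MPV}. With $\tilde\mu=\mu+(\frac12-K)\ln2\Pi$, the result is
\begin{equation}
F=\frac\Pi2\Big(\Gamma+\int_0^\infty\chi\,dt\Big)-\frac{K(1-K)}2\ln2\Pi-\tilde\mu\Big(\frac12-K\Big)-\overline{\phi(0,u-\tilde\mu)},
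\end{equation}
where $u$ is Gaussian with variance $W^2+\Gamma$. For large $W$ the last average equals $\frac12\overline{|u-\tilde\mu|}+\nu_0\int(\phi-|u|/2)du$. The two integrals in $F$ are a perturbation of order $1/W$. The remaining terms contain neither $T$ nor $b$, and their stationary value is $F_0$. Stationarity in $\Gamma$ gives $\Pi=\nu_0$, and Eq.~\eqref{eq:E} follows.

The propagator $[(\beta J)^{-1}+\mathcal Q]^{-1}$ has eigenvalues $2\pi\beta U_0/(k^2+l^{-2})$, with $l$ given by \eqref{eq:chi}. Its off-diagonal entries, multiplied by $-T^2$, give the covariance of the frozen potential. They grow by $4\pi l^{-2}(k^2+l^{-2})^{-2}dt$, which is $(r/l)K_1(r/l)\,dt$ in real space.

\section{Properties of the Parisi equation}

This section applies to any order parameter, optimal or not. The function $\phi$ is even and convex in $u$, and $|m|<1/2$. We use standard parabolic regularity (see~\cite{AC} for the Parisi equation). All $u$-derivatives of $m$ are bounded. On bounded time intervals $P$ is bounded above and away from zero, and has bounded $u$-derivatives.

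\subsection{Infinite hierarchy and first variation}

First let $b$ equal a constant $b_\infty$ at large $t$, with $\phi=\phi_{b_\infty}$ there. Consider the diffusion $du=bm\,dt+dw$, where $w$ is Brownian motion. Its density is $P$ when the starting points have unit density. Along it $m$ is a martingale with $dm=c\,dw$, and $c$ has drift $-bc^2$. Since $|u|\to\infty$ at late times,
\begin{equation}
\tfrac14-m^2=\mathbb E\int_t^\infty c^2ds,\qquad c=\mathbb E\int_t^\infty bc^2ds .
\end{equation}
This proves \eqref{eq:cbounds}, and shows that $c=\beta(\frac14-m^2)$ at $t=0$ only if $b\equiv\beta$. Integrating \eqref{eq:cbounds} in $u$, we get for $u\ge0$
\begin{equation}
\tfrac12\tanh\frac{bu}2\le m\le\tfrac12\tanh\frac{b_\infty u}2,\qquad \phi_{b_\infty}\le\phi\le\phi_{b(t)} .
\label{eq:squeeze}
\end{equation}

For two such functions $b,\tilde b\ge\eta>0$, the difference $\Delta=\tilde\phi-\phi$ obeys
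\begin{equation}
\dot\Delta+\tfrac12\Delta''+\tfrac b2(m+\tilde m)\Delta'=\tfrac12(\tilde b-b)(\tfrac14-\tilde m^2).
\label{eq:difference}
\end{equation}
Put $V=\sech(\eta u/2)$. By \eqref{eq:squeeze}, $\frac12V''+\frac b2(m+\tilde m)V'\le-\eta^2V/8$ and $\frac14-\tilde m^2\le V/4$. At late times $|\Delta|$ is at most a constant times $V$. The comparison principle gives
\begin{equation}
|\Delta(t,u)|\le\frac{V(u)}8\int_t^\infty|\tilde b-b|\,e^{-\eta^2(s-t)/8}ds .
\label{eq:continuity}
\end{equation}

Now take a general $b$ and replace it, beyond a late time, by any constant $\gamma\ge b_\infty$. By \eqref{eq:continuity} the solutions converge as that time tends to infinity, and the limit does not depend on $\gamma$. This defines $\phi$ and shows that $\cE$ does not depend on $\beta$. It also shows that $\cE$ is continuous under almost everywhere convergence of functions $\eta\le b\le\beta$. The relations above persist in the limit.

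The same function $V$ gives $\int PV\,du\le(2\pi/\eta)e^{-\eta^2t/8}$, so all $I_j$ decay exponentially. Multiplying the linearized equation \eqref{eq:difference} by $P$ and integrating gives $\delta\int\phi(0,u)du=-\frac12\int I_0\,\delta b\,dt$. Varying $\chi$ as well, we obtain \eqref{eq:variation}.

\subsection{Monotonicity}

Let $\kappa=z-bm$, so that $z'=\kappa'+bc$ and $\dot m=c\kappa$. We claim that for $u\ge0$
\begin{equation}
\kappa'\ge0,\qquad-2z\kappa'\le\kappa''\le z\kappa',\qquad v'\ge0,\qquad v''\le0,\qquad(v/m)'\ge0 .
\label{eq:shape}
\end{equation}
All but the last of these inequalities are known for the SK model~\cite{Lopatto,Chen}. We derive them all. It is enough to take $b$ smooth and eventually constant. Then $z$, $v$ and their derivatives are bounded on bounded time intervals, and the maximum principle applies. A general $b$ is a pointwise limit of such functions, obtained by truncating and smoothing from the right.

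Define the backward operator $\mathcal M=-\partial_t-\frac12\partial_u^2+(z+\kappa)\partial_u$. Equation \eqref{eq:pde} gives $\mathcal Mz=2bzc$ and $\mathcal M\kappa=\dot bm$, and $\kappa=0$ at late times. Differentiating, we get $(\mathcal M+2\kappa'+bc)\kappa'=\dot bc\ge0$. Hence $\kappa'\ge0$, and $\kappa,z\ge0$ for $u\ge0$. A second differentiation shows that the odd function $X_\alpha=\kappa''+\alpha z\kappa'$ obeys
\begin{equation}
\big[\mathcal M+(6+\alpha)\kappa'+(2+\alpha)bc\big]X_\alpha=(\alpha-2)\dot bzc+z\kappa'\big[\alpha(\alpha+4)\kappa'+(\alpha+1)(\alpha+2)bc\big].
\end{equation}
For $u>0$ the right side is nonnegative at $\alpha=2$ and nonpositive at $\alpha=-1$. This proves both bounds on $\kappa''$.

Next, the function $R=Pe^{-b\phi}$ obeys
\begin{equation}
\dot R=\tfrac12R''-(\dot b\phi+b^2/8)R .
\label{eq:R}
\end{equation}
We have $v=-R'/R$. Since $R$ decays at large $u$, $v$ is not identically zero. With $\mathcal N=\partial_t-\frac12\partial_u^2+v\partial_u$, Eq.~\eqref{eq:R} gives
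\begin{equation}
\mathcal Nv=\dot bm,\qquad(\mathcal N+v')v'=\dot bc,\qquad(\mathcal N+3v')v''=-2\dot bzc .
\end{equation}
Initially $v=b(0)m$. Therefore $v'\ge0$, and $v''\le0$ for $u\ge0$.

For $y=v/m$ we use $\mathcal Nm=c(z+\kappa+v)$, which gives $\mathcal Ny=\dot b+(c/m)[y'-y(z+\kappa+v)]$. Differentiating,
\begin{equation}
\Big[\mathcal N-\frac cm\partial_u+v'-\Big(\frac cm\Big)'+\frac cm(z+\kappa+2v)\Big]y'=2cy\Big(\frac\Omega{m^2}+yz\Big),\qquad\Omega=c\kappa-m\kappa'+mz(z+\kappa).
\end{equation}
Here $\Omega=0$ at $u=0$, and for $u>0$
\begin{equation}
\Omega'=bmcz+m(z\kappa'-\kappa'')+mz'(2z+\kappa)\ge0 .
\end{equation}
So the source is nonnegative. The zeroth-order coefficient is positive, and $y'$ vanishes at $t=0$ and at $u=0$. Hence $y'\ge0$, which completes \eqref{eq:shape}.

We note two consequences. First, $\kappa''\ge-2z\kappa'$ says that $d\kappa/dm=\kappa'/c$ is nondecreasing. So $\kappa/m$, $z/m$ and $(v+\kappa)/m$ are nondecreasing for $u>0$.

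Second, $z$ is nondecreasing and $c\ge\frac b4\sech^2(b_\infty u/2)$, so $z\le b_\infty/2$. The integrable function $\kappa'$ then obeys $|\kappa''|\le b_\infty\kappa'$, so $\kappa'$ and $\kappa''$ are bounded. Since $c$ decays exponentially, our integrations by parts have no boundary terms.

\subsection{Convexity of $\ln I_2$}

Let $b$ be constant near $t$. Averages $\langle\cdot\rangle$ and covariances refer to the weight $Pc^2du=Pc\,dm$. Put
\begin{equation}
N=v+\kappa,\qquad\Phi=4z^2-2bc,\qquad\Theta=z^2+zN-\kappa',\qquad\Upsilon=z^2+bc-2\kappa' .
\end{equation}
By \eqref{eq:shape}, $\Upsilon'=2(z\kappa'-\kappa'')\ge0$ and $\Theta'\ge z\kappa'-\kappa''\ge0$ for $u>0$. Thus $\Phi$, $\Theta$, $\Upsilon$, $N^2$ and $-v'$ are nondecreasing in $|u|$. By Chebyshev's inequality, any two of them have nonnegative covariance.

Equation \eqref{eq:moments} reads $d\ln I_2/dt=\langle\Phi\rangle$. The time derivative at fixed $m$ is $\mathcal D=\partial_t-\kappa\partial_u$. From \eqref{eq:pde} and \eqref{eq:P},
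\begin{equation}
\mathcal Dc=c\kappa',\qquad\mathcal Dz=z\kappa'-\tfrac12\kappa'',\qquad\mathcal D\Phi=\kappa'\Phi+2z\Upsilon',\qquad\mathcal D\ln(Pc)=\tfrac12(N^2-v'-\Upsilon).
\end{equation}
Therefore
\begin{equation}
\frac{d^2\ln I_2}{dt^2}=\tfrac12\Cov(\Phi,N^2-v'-\Upsilon)+\langle\kappa'\Phi\rangle+2\langle z\Upsilon'\rangle .
\end{equation}

Since $(zPc^2)'=-Pc^2(\Phi/2+\Theta)$, we have $\langle zf'\rangle=\langle f(\Phi/2+\Theta)\rangle$ for bounded even $f$. Choosing $f=1$ and $f=\Upsilon$ gives $\langle z\Upsilon'\rangle=\Cov(\Upsilon,\Phi/2+\Theta)$. Choosing $f=\kappa'$ gives $\langle z\Upsilon'\rangle=2\langle\kappa'(\kappa'-zN)\rangle-\langle\kappa'\Phi\rangle$. Using each form once,
\begin{equation}
\frac{d^2\ln I_2}{dt^2}=\tfrac12\Cov(\Phi,N^2-v')+\Cov(\Theta,\Upsilon)+2\langle\kappa'(\kappa'-zN)\rangle .
\label{eq:identity}
\end{equation}
This is a rearrangement of the covariance identity of Ref.~\cite{Lopatto}. There it gives positivity at points where $\dot I_2=0$, which is enough for the SK model. We need positivity also where $\dot I_2<0$, and this is where the monotonicity of $v/m$ enters.

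Use $2\kappa'(\kappa'-zN)\ge-z^2N^2/2$ and drop all covariances except that of $z^2$ with $N^2$. The right side of \eqref{eq:identity} is then at least $\frac32\langle z^2N^2\rangle-2\langle z^2\rangle\langle N^2\rangle$. Since $z/m$ and $N/m$ are nondecreasing, two applications of Chebyshev's inequality with the extra weight $m^2$ give
\begin{equation}
\frac{\langle z^2N^2\rangle}{\langle z^2\rangle\langle N^2\rangle}\ge\frac{\langle m^2N^2\rangle}{\langle m^2\rangle\langle N^2\rangle}\ge\frac{\langle m^4\rangle}{\langle m^2\rangle^2}\ge\frac95 .
\end{equation}
For the last step, note that $(\ln Pc)'=-(z+N)\le0$ for $u>0$. The distribution of $m$ is thus a mixture of centered uniform distributions, each with kurtosis $9/5$, and mixing can only increase this ratio. We conclude that $d^2\ln I_2/dt^2\ge\frac7{10}\langle z^2\rangle\langle N^2\rangle>0$.

\subsection{Path integral for $I_1$}

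The Feynman--Kac solution of \eqref{eq:R} is $R=\tilde R\exp(-\frac18\int_0^tb^2ds)$, with
\begin{equation}
\tilde R(t,u)=\int du_0\,\frac{e^{-(u-u_0)^2/2t}}{\sqrt{2\pi t}}\;\mathbb E\exp\Big(-\int_{[0,t]}\phi(s,w_s)\,db(s)\Big).
\label{eq:FK}
\end{equation}
Here $w_s$ is a Brownian bridge from $u_0$ to $u$, and $db$ includes the mass $b(0)$ at $s=0$. With $\delta=8-b$, we get
\begin{equation}
\ln\frac{I_1}\chi=\frac18\int_0^tb\,\delta\,ds+\ln Z(t),\qquad Z=\int\tilde R\,e^{b\phi}c\,du .
\label{eq:Z}
\end{equation}
Restrict both integrals to $|u|,|u_0|\le1$. By \eqref{eq:squeeze}, $\mathbb E\,\phi(s,w_s)\le C(1+\sqrt s)$ and $\int_{-1}^1e^{b\phi}c\,du\ge\tanh(b/2)$. Jensen's inequality then gives, for $t\ge1$,
\begin{equation}
-\ln Z(t)\le C+\tfrac12\ln t+C\int_0^t\sqrt s\,db(s),
\label{eq:Jensen}
\end{equation}
where $C$ depends only on a lower and an upper bound for $b$.

\section{Existence of a solution and stationarity conditions}

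Fix $0<\eta<\min(2,\beta)$ and first restrict to $b\ge\eta$. Write $b(t)=\eta+\sigma([0,t])$, where $\sigma$ is a measure of mass $\beta-\eta$ on the compact set $[0,\infty]$. These measures form a weakly compact set on which $\cE$ is continuous, so a minimizer exists.

As in the SK model~\cite{AC,JT}, we write \eqref{eq:variation} as $\delta\cE=\frac12\int\mathcal H\,d(\delta\sigma)$, where $\mathcal H(s)=-\int_s^\infty h\,dt$. The support $\Sigma_\eta$ of $\sigma$ therefore consists of global minima of $\mathcal H$. At its points in $(0,\infty)$ we have $h=0$ and $\dot h=\chi-I_2\ge0$.

By \eqref{eq:moments}, $\dot I_1-\dot\chi=b\dot h$, and $I_1(0)=\chi(0)=1$. Integrating by parts gives $I_1-\chi=b(t)h(t)-b(0)h(0)$. The limit $t\to\infty$ shows that $h(0)=0$, so
\begin{equation}
I_1-\chi=bh .
\label{eq:bh}
\end{equation}
Thus \eqref{eq:conditions} holds at every finite point of $\Sigma_\eta$, including $t=0$ if it belongs to $\Sigma_\eta$. The argument after \eqref{eq:convex} excludes gaps between such points. It remains to examine the two ends.

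Suppose that $\infty$ is an isolated point of $\Sigma_\eta$. Then $b$ is eventually constant. This constant is less than 8: either it equals $\eta$, or \eqref{eq:key} applies at the last finite point of $\Sigma_\eta$. By \eqref{eq:Z} and \eqref{eq:Jensen}, $I_1/\chi\to\infty$. So $h>0$ at large $t$, and there $\mathcal H(t)<0=\mathcal H(\infty)$. This contradicts the minimality of $\mathcal H(\infty)$. Hence either $b$ reaches $\beta$ at a finite time, or it grows at arbitrarily late times.

At the other end we use the following bound:
\begin{equation}
I_2(0)\ge1\quad\text{and}\quad\dot I_2(+0)\le0\qquad\Longrightarrow\qquad b(0)\ge2\pi^2/9>2 .
\label{eq:b0}
\end{equation}
To prove it, view $c$ at $t=0$ as a function of $m$. It vanishes at $m=\pm\frac12$, and $\int c\,dm=I_2(0)$. Equation \eqref{eq:moments}, Wirtinger's inequality and Chebyshev's inequality give
\begin{equation}
2b(0)\int c^2dm\ge\frac49\int(\partial_mc^{3/2})^2dm\ge\frac{4\pi^2}9\int c^3dm\ge\frac{4\pi^2}9\,I_2(0)\int c^2dm .
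\end{equation}

Suppose that $s=\min\Sigma_\eta>0$. On $(0,s)$ the ratio $I_2/\chi$ is strictly convex, and it is at most 1 at $s$. It cannot stay below 1, because $h(0)=h(s)$. So it starts above 1 with negative slope, and \eqref{eq:b0} contradicts $b(0)=\eta<2$. Therefore $0\in\Sigma_\eta$. Either $b\equiv\beta$, or \eqref{eq:marginal} holds near $t=0$ and \eqref{eq:b0} gives $b(0)>2$.

The constraint $b\ge\eta$ is thus never active, and the minimum does not depend on $\eta$. It is the minimum over the whole class \eqref{eq:class}. Conversely, every solution is a restricted minimizer for small $\eta$, so it has all the properties above.

\section{Asymptotics at large scales}

Take any solution with $\beta>6$. By \eqref{eq:b0} and \eqref{eq:bound}, $2<b<8$. All constants $C$ below are therefore independent of the temperature and of the solution.

\subsection{Order parameter}

For $t\le\tm$ the left side of \eqref{eq:Z} vanishes. Since $\int_0^t\sqrt s\,db\le\int_0^t\delta\,ds/2\sqrt s$, Eq.~\eqref{eq:Jensen} gives, for $1\le t\le\tm$,
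\begin{equation}
\frac14\int_0^t\delta\,ds\le C+\tfrac12\ln t+C\int_0^t\frac{\delta\,ds}{\sqrt s}.
\end{equation}
Splitting the last integral at a large fixed $s$ bounds that term by $C'+\frac18\int_0^t\delta\,ds$. As $\delta$ is nonincreasing,
\begin{equation}
t\,\delta(t)\le\int_0^t\delta\,ds\le C\ln(1+t).
\label{eq:rough}
\end{equation}
In particular, $\tm=\infty$ implies $b_\infty=8$, as was used in the main text.

We now sharpen this estimate. Put $\epsilon_t=t^{-1/2}\ln(1+t)$. Since $db=0$ beyond $\tm$, Eq.~\eqref{eq:rough} implies for all $t\ge1$ that
\begin{equation}
t^{-1/2}\int_0^ts\,db+\int_t^\infty\sqrt s\,db\le C\epsilon_t .
\end{equation}
Write the bridge in \eqref{eq:FK} as $w_s=\hat w_s-(s/t)(\hat w_t-u)$, where $\hat w$ is Brownian motion started at $u_0$. Because $|\phi'|\le\frac12$, replacing $w$ by $\hat w$ and $[0,t]$ by $[0,\infty)$ changes the exponent by at most $C(1+|u|+|u_0|)\epsilon_t$ on average. The factor $e^{-b(0)\phi(0,u_0)}\le e^{-|u_0|}$ is unchanged and controls the integral over $u_0$. Hence
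\begin{equation}
\sqrt{2\pi t}\,\tilde R(t,u)=M+O\big((1+|u|)\epsilon_t\big),\qquad M=\int du_0\,\mathbb E\exp\Big(-\int_{[0,\infty)}\phi(s,\hat w_s)\,db\Big).
\label{eq:flat}
\end{equation}
The same factor gives $\tilde R\le Ct^{-1/2}$ and $M\le C$, and Jensen's inequality gives $M\ge1/C$.

By \eqref{eq:cbounds} and \eqref{eq:squeeze}, $e^{b\phi}c$ is at most $4\sech u$ and approaches $\frac12b_\infty\sech(b_\infty u/2)$, whose integral is $\pi$. Therefore, uniformly over solutions,
\begin{equation}
\sqrt{2\pi t}\,Z(t)/M\to\pi\qquad(t\to\infty).
\label{eq:Zasym}
\end{equation}

The left side of \eqref{eq:Z} is nonnegative also for $t>\tm$. Indeed, there $I_2/\chi$ is strictly convex and starts from 1, while $h(\tm)=h(\infty)=0$. So $\dot h$ changes sign exactly once, from plus to minus. Hence $h>0$, and $I_1>\chi$ by \eqref{eq:bh}.

For $\beta<8$ it follows that $8\tm+(8-\beta)t\ge-\ln Z\ge\frac12\ln t-C$ for all $t\ge1$. This forces $\tm\to\infty$ as $\beta$ increases to 8.

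Finally, let $t\le\tm$ be large and compare \eqref{eq:Z} at $t$ and at $\lambda t$. Equations \eqref{eq:rough} and \eqref{eq:Zasym} and the monotonicity of $\delta$ give
\begin{equation}
(1-\lambda)\,t\,\delta(t)\le\tfrac12\ln\frac1\lambda+o(1)\quad(\lambda<1),\qquad(\lambda-1)\,t\,\delta(t)\ge\tfrac12\ln\lambda-o(1)\quad(\lambda>1).
\end{equation}
Letting $\lambda\to1$, we find $t\,\delta(t)\to\frac12$. Since $\Lambda=\frac12\int_0^tb\,ds=4t+O(\ln t)$, this is Eq.~\eqref{eq:tail}. At $t=\tm$ it is Eq.~\eqref{eq:l0}.

\subsection{Distribution of the pinning energies}

For $t\le\tm$ we have $P/\chi=P/I_1=\tilde Re^{b\phi}/Z$. By \eqref{eq:squeeze}, \eqref{eq:flat} and \eqref{eq:Zasym}, this tends to $(2/\pi)\cosh4u$ and is bounded by $C\cosh4u$. This is Eq.~\eqref{eq:center}.

For the edge, apply Tanaka's formula to the diffusion $du=bm\,dt+dw$. It gives $|u_t|=|u_0|+\Lambda+\tilde w_t+\xi_t$, where $\tilde w$ is Brownian motion. The remainder $\xi_t$ is the local time at zero minus $\int_0^tb(\frac12-|m|)ds$. Hence
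\begin{equation}
\int du_0\,\mathbb E|\xi_t|\le\int_0^t\big[P(s,0)+2bI_0\big]ds\le C .
\end{equation}
So $\xi_t$ does not affect the limit for Lipschitz test functions of $(|u|-\Lambda)/\sqrt t$ with compact support. Without $\xi_t$, the density is $\frac12\operatorname{erfc}[(\Lambda-|u|)/\sqrt{2t}]$. Substituting $t\simeq\Lambda/4$ gives Eq.~\eqref{eq:edge}.

\subsection{Free energy above $T_*$}

Let $b$ be a solution at $T_*$, and use $\min(b,\beta)$ as a trial function for $\beta$ slightly below 8. The two functions differ only for $t>s$, where $s\simeq1/[2(8-\beta)]$. Interpolate linearly between them. Along the interpolation $Z\le C$, so $I_0\le I_1/b\le C\exp(-\frac18\int_0^tb^2)$. By \eqref{eq:variation}, $\cE$ increases by at most $C\int_s^\infty\exp(-\frac18\int_0^tb^2)\,dt=e^{-8s(1-o(1))}$. This is Eq.~\eqref{eq:order}.

\end{document}
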